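\documentclass[a4paper,12pt,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\br}{\boldsymbol{\varrho}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Boltzmann Weight and L\'evy Tails in the Long-Range XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-averaged momenta and energies of the classical inertial XY model, with couplings decaying as $1/r^{\alpha}$ in $d$ dimensions, are obtained analytically from Hamilton's equations in the microcanonical ensemble.
For $0\le\alpha/d<1$, any noncritical energy, and averaging windows growing as a power of the system size, we determine the joint histogram produced by a single trajectory.
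It follows from the Boltzmann weight, does not depend on $\alpha$ or $d$, and is non-Gaussian in the ordered phase.
Fat tails appear in the deviations of the individual averages from their mean-field values.
For $1/2<\alpha/d<1$ we prove that these converge to a scale mixture of L\'evy laws of index $d/\alpha$, which depends on $\alpha$ and $d$ only through their ratio.
Its tails correspond to the indices $q_p=1+2\alpha/(\alpha+d)$ and $q_E=1+\alpha/(\alpha+d)$.
At $\alpha=d$, in the disordered phase, the deviations at given momentum are exactly $q$-Gaussian with $q=2$.
No ergodic or kinetic hypothesis is used. The windows covered precede collisional relaxation.
\end{abstract}
\maketitle

Long-range interactions slow down relaxation, so that a time average may differ from an ensemble average for times that diverge with the number $N$ of elements~\cite{Campa2009}.
The standard setting for this question is the $\alpha$-XY model~\cite{Anteneodo1998}, a $d$-dimensional lattice of rotators coupled through $1/r^{\alpha}$, which reduces to the Hamiltonian-Mean-Field (HMF) model~\cite{Antoni1995} at $\alpha=0$.
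Its equilibrium thermodynamics is the same for all $\alpha<d$~\cite{Campa2000,Barre2005}, whereas its relaxation times change their scaling at $\alpha=d/2$~\cite{Bachelard2013,Rocha2019}.

Simulations show that the time-averaged momenta of this model are not Gaussian~\cite{Pluchino2007,Cirto2014}.
Cirto, Rodr\'iguez, Nobre and Tsallis~\cite{Cirto2018} fitted them with $q$-Gaussians, fitted the time-averaged energies with $q$-exponentials, and found that the indices $q_p$ and $q_E$ for $d=1,2,3$ collapse as functions of $\alpha/d$.
Later simulations followed the dependence on size and time~\cite{Rodriguez2024}.
For $\alpha=0$, explanations within Boltzmann-Gibbs (BG) theory have been proposed in terms of finite averaging times~\cite{Figueiredo2008}, a kinetic equation~\cite{Bouchet2005}, and L\'evy walks with fitted exponents~\cite{Fronczak2019}.
To our knowledge, neither a tail exponent depending on $\alpha/d$ nor the collapse of a distribution has been derived from the equations of motion.

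Herein we derive both.
We first obtain the limiting histogram of the time averages, and then the law of its leading correction, which is where $\alpha/d$ enters.
The mechanism goes back to Holtsmark~\cite{Holtsmark1919}: a sum of $r^{-\alpha}$ terms over dilute random sources has a L\'evy law.
It is familiar in spectral diffusion~\cite{Klauder1962} and for particles with singular forces~\cite{Chaffi2014}.
Our lattice is regular and its forces are bounded, so no such law is present at a fixed time.
The dilute sources are selected by the time average, and they are the rotators in resonance with the one being observed.

We consider $N=L^d$ rotators on a periodic hypercubic lattice, with spins $\bs_i=(\cos\theta_i,\sin\theta_i)$ and Hamiltonian
\begin{equation}
\mathcal H=\sum_iE_i,\qquad E_i=\frac{p_i^2}{2}+\frac{1-\bh_i\cdot\bs_i}{2},\qquad
\bh_i=\sum_jJ_{ij}\bs_j,\qquad J_{ij}=\frac{1}{\Nt r_{ij}^{\alpha}} .
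\end{equation}
Here $r_{ij}$ is the minimal-image distance, $J_{ii}=0$, and $\Nt$ is fixed by $\sum_jJ_{ij}=1$.
We write $a=\alpha/d$ and $\eta^2=\sum_jJ_{ij}^2$.
Thus $\Nt$ is of order $N^{1-a}$ for $a<1$ and $\ln N$ for $a=1$, while $\eta$ is of order $N^{-1/2}$ for $a<1/2$, $(\ln N/N)^{1/2}$ for $a=1/2$, and $1/\Nt$ for $a>1/2$.
The initial condition is drawn from the microcanonical measure with $\mathcal H=Nu$ and $\sum_ip_i=0$, whose averages are denoted by $\av{\cdot}$.
An overbar denotes a time average over $[0,\Delta t]$.
Throughout we assume
\begin{equation}
0\le a<1,\ \ 0<u\ne3/4,\qquad\text{or}\qquad a=1,\ \ u>3/4 .
\label{range}
\end{equation}

The BG temperature and magnetization solve $T=2u-1+M^2$ and $M=b(M/T)$, where $b=I_1/I_0$. We take $M>0$ for $u<3/4$, and $M=0$ for $u>3/4$.
Let $\bm=N^{-1}\sum_i\bs_i$, let $\phi$ be its direction (we put $\phi=0$ if $M=0$), and let $\bM=M(\cos\phi,\sin\phi)$.
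The state of rotator $i$ is $z_i=(\theta_i-\phi,p_i)$.

In the mean-field approximation $z=(\theta,p)$ follows the flow $\Phi_t$ of a pendulum with energy $\ep=p^2/2-M\cos\theta$. This flow preserves the Boltzmann weight $\rd\mu=Z^{-1}e^{-\ep/T}\rd\theta\,\rd p$, and $E_i$ becomes $E(z)=\ep+(1+M\cos\theta)/2$.
We denote by $G_\star$ the average of a function $G(z)$ over the orbit through $z$, and by $\omega(\ep)$ the frequency of that orbit.
With $k^2=(\ep+M)/2M$ and the complete elliptic integrals $\mathsf K,\mathsf E$,
\begin{equation}
\begin{aligned}
k<1:&\quad \omega=\frac{\pi\sqrt M}{2\mathsf K(k)},&& p_\star=0,&& (\cos\theta)_\star=\frac{2\mathsf E(k)}{\mathsf K(k)}-1,\\
k>1:&\quad \omega=\frac{\pi\sqrt M\,k}{\mathsf K(1/k)},&& p_\star=\pm\omega,&& (\cos\theta)_\star=1-2k^2\Big[1-\frac{\mathsf E(1/k)}{\mathsf K(1/k)}\Big].
\end{aligned}
\label{pend}
\end{equation}
For $M=0$ we simply have $\omega=|p|$, $p_\star=p$ and $E_\star=(p^2+1)/2$.
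An orbit is called regular if it is neither an equilibrium point nor a separatrix.
On each family of regular orbits (trapped, or rotating in either sense) the frequency has density
\begin{equation}
\rho(\omega)=\frac{2\pi e^{-\ep/T}}{Z\,\omega\,|\omega'(\ep)|}.
\end{equation}
A histogram is said to converge if the empirical distribution over the $N$ rotators converges weakly, in probability with respect to the initial condition, as $N\to\infty$.

\medskip
\noindent\textbf{Theorem 1.}
\emph{If $\Delta t\to\infty$ and $\eta\,\Delta t\to0$, the histogram of $(\bar p_i,\bar E_i)$ converges to the law of $(p_\star(z),E_\star(z))$, with $z$ distributed according to $\mu$.}
\medskip

In particular,
\begin{equation}
P(\bar p)=\mu(\ep<M)\,\delta(\bar p)+\rho_{\rm rot}(|\bar p|),
\end{equation}
where $\rho_{\rm rot}$ refers to a rotating family.
At the energy $u=0.69$ of Ref.~\cite{Cirto2018}, the central peak carries about three quarters of the weight.
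At large $\ep$ one has $p_\star^2/2=\ep+o(1)$ and $E_\star=\ep+1/2+o(1)$, so the tails are those of Maxwell and Boltzmann at temperature $T$.

To go beyond this order, let $\delta p_i$ and $\delta E_i$ be the differences between $\bar p_i,\bar E_i$ and the averages of $p,E$ along $\Phi_tz_i(0)$ over the same window.
In the disordered phase $\delta p_i$ is just $\bar p_i-p_i(0)$.
Let $v_d$ be the volume of the unit ball, and define
\begin{equation}
\gamma=\frac d\alpha,\qquad
\sigma=\frac{v_d^{\,a}}{\Nt}\times\begin{cases}\Delta t^{\,1-a},&a<1,\\ \ln\Delta t,&a=1,\end{cases}
\qquad
\Lambda_G=\frac{\rd G_\star}{\rd\ep}+(G-G_\star)\frac{\omega'}{\omega}.
\end{equation}
Thus $\Lambda_p=p\,\omega'/\omega$. For $M=0$ one has $\Lambda_p=1/p$ and $\Lambda_E=1$.

\medskip
\noindent\textbf{Theorem 2.}
\emph{Assume also that $a>1/2$. There is $\kappa=\kappa(\alpha,d,u)>0$ such that, if $\Delta t\to\infty$ and $\Delta t\le\Nt^{\kappa}$, the histogram of $\big(\ep(z_i(0)),\,\delta p_i/\sigma,\,\delta E_i/\sigma\big)$ converges to the law of}
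\begin{equation}
\big(\ep(z),\ \Lambda_p(z)\,\Sigma(z)\,S,\ \Lambda_E(z)\,\Sigma(z)\,S\big).
\label{limit}
\end{equation}
\emph{Here $z$ has law $\mu$, and $S$ is an independent L\'evy variable with characteristic function $e^{-|\lambda|^\gamma}$.
The scale $\Sigma$ is positive, constant on orbits, and bounded on compact sets of regular orbits. It is given by Eq.~\eqref{Sigma} for $a<1$, and by $\Sigma=2|p|f(p)$ for $a=1$, with $f$ the Maxwellian at temperature $T$. The law~\eqref{limit} depends only on $u$ and $\alpha/d$.}
\medskip

The density of $S$ decays as $|x|^{-1-\gamma}$.
By dominated convergence, so do the limiting densities of $\delta p_i/\sigma$ and $\delta E_i/\sigma$ for the rotators in any compact band of regular orbits.
A $q$-Gaussian decays as $|x|^{-2/(q-1)}$ and a $q$-exponential as $x^{-1/(q-1)}$. The indices with these tails are therefore
\begin{equation}
q_p=1+\frac{2\alpha}{\alpha+d},\qquad q_E=1+\frac{\alpha}{\alpha+d},\qquad q_p-1=2(q_E-1).
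\label{indices}
\end{equation}
At $\alpha=d$ the agreement is not restricted to the tails.
For given initial momentum $p$, the limit law of $\delta p_i\ln N/\ln\Delta t$ is the Lorentzian of half-width $2f(p)$, which is the $q$-Gaussian with $q=2$.

Both theorems rest on a static estimate, which is carried to later times by the invariance of the microcanonical measure.
Below, $C$ and $c$ are positive constants, $|\cdot|_1$ and $|\cdot|_2$ are the usual norms of vectors indexed by sites, and $[x]=N^{-1}\sum_jx_j$.
The kinetic temperature is $T_N=[p^2]=2u-1+\bs\cdot J\bs/N$.

\medskip
\noindent\textbf{Lemma.}
\emph{(i) For any real numbers $c_j$,}
\begin{equation}
\Big\langle\Big|\sum_jc_j(\bs_j-\bM)\Big|\Big\rangle\le C\big(|c|_2+\eta^2|c|_1\big),\qquad \av{|T_N-T|}\le C\eta .
\label{static}
\end{equation}
\emph{(ii) For any set $B$ of $R$ sites, one can construct independent variables $z_j^*$ of law $\mu$ such that $\av{\min\{1,\max_{j\in B}|z_j-z_j^*|\}}\le CR^2\eta$.}
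\medskip

\noindent\emph{Proof.}
The first step is a block large-deviation argument of the kind used in Ref.~\cite{Barre2005}. The second and third adapt the treatment of local fields in Refs.~\cite{Chatterjee2005,Deb2020} to rotators at fixed energy.
We use that $b$ is increasing and concave on $[0,\infty)$, with $b'(0)=1/2$.

\emph{Localization.}
For small $\delta>0$, let $\mathcal G$ be the event that $|T_N-T|\le\delta$ and, if $M>0$, also $\max_j|\bh_j-\bM|\le\delta$. We claim that $\mathcal G$ fails with probability at most $e^{-cN}$.

Relative to the uniform measure $\av{\cdot}_0$, the angles have weight
\[
(T_N)_+^{(N-3)/2}\le CT^{(N-3)/2}e^{(\bs\cdot J\bs-NM^2)/2T}.
\]
Let $\mathcal I(y)=\sup_x\{xy-\ln I_0(x)\}$. The function $\mathcal F(y)=y^2/2T-\mathcal I(y)$ has its only maximum on $[0,1]$ at $y=M$.
Configurations typical of independent spins with density proportional to $e^{M\cos\theta/T}$ have $T_N\to T$ and uniform probability $e^{-N\mathcal I(M)+o(N)}$. This bounds the normalization from below, so any event $\mathcal A$ has probability at most
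\begin{equation}
e^{-N\mathcal F(M)+o(N)}\av{e^{\bs\cdot J\bs/2T}\,1_{\mathcal A}}_0 .
\label{ld}
\end{equation}

If $M=0$, choose $1/2<T'<T$ and let $J_+$ be the positive spectral part of $J$. Gaussian linearization and $I_0(x)\le e^{x^2/4}$ give
$\av{e^{\bs\cdot J\bs/2T'}}_0\le\det(1-J_+/2T')^{-1}\le e^{CN\eta}$, because $\mathrm{Tr}\,J_+\le N\eta$.
Chernoff's bound in Eq.~\eqref{ld} excludes $\bs\cdot J\bs>\delta N$, and Eq.~\eqref{ld} itself excludes $\bs\cdot J\bs<-\delta N$.

If $M>0$, then $a<1$ and $J_{ij}\ge c_0/N$ for $i\ne j$.
Divide the lattice into $n^d$ nearly equal boxes, let $\Pi$ average over boxes, and put $\mathbf y=\Pi\bs$.
Since $r^{-\alpha}$ is integrable at the origin, $\sum_l|J_{jl}-J_{kl}|\le\delta_n$ for $j,k$ in one box and $N$ large, with $\delta_n\to0$ as $n\to\infty$.
Schur's test gives $\|J(1-\Pi)\|\le(2\delta_n)^{1/2}$, whence
\[
\bs\cdot J\bs/N\le\big[|\mathbf y|^2-c_0|\mathbf y-\bm|^2\big]+C\delta_n^{1/2}.
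\]
By Cram\'er's theorem for the $n^d$ box averages, a profile $\mathbf y$ enters Eq.~\eqref{ld} with an exponent per site of at most
$[\mathcal F(|\mathbf y|)-\mathcal F(M)-c_0|\mathbf y-\bm|^2/2T]+C\delta_n^{1/2}$.
Unless $[|\mathbf y-\bM|^2]$ is small, the bracket lies below a negative constant independent of $n$.
Taking $n$ large, we find that $[|\bh-\bM|^2]$ is as small as we wish outside an exponentially unlikely event.
The field $\bh$ varies by at most $\delta_{n'}$ within the boxes of any fixed partition $n'$, so $\max_j|\bh_j-\bM|$ is small too. So is $T_N-T=[\bs\cdot\bh]-M^2$, which proves the claim.

\emph{Decorrelation.}
Put $\bF(\bh)=b(|\bh|/\widehat T)\,\bh/|\bh|$ with $\widehat T=\max\{T_N,T/2\}$, and define $\bx_j=\bs_j-\bF(\bh_j)$ and $\bv_j=\bh_j-\bm$.
Apart from exponentially unlikely configurations, the density of $\bs_j$ given the other angles is proportional to $\exp\{\bh_j\cdot\bs_j/T_N+O(1/N)\}$. Hence the conditional mean of $\bx_j$ is $O(1/N)$.
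Let $\mathbf n_j$ be either a fixed unit vector or $\bv_j$.
A change of $\bs_j$ changes $\mathbf n_j$ by $O(1/N)$, and changes $\mathbf n_k\cdot\bx_k$ by $O(J_{jk}+1/N)$ for $k\ne j$.
Freezing $\bs_j$ in every factor except $\bx_j$ gives $|\av{(\mathbf n_j\cdot\bx_j)(\mathbf n_k\cdot\bx_k)}|\le C(J_{jk}+1/N)$. As $J$ is symmetric with unit row sums,
\begin{equation}
\Big\langle\Big(\sum_jc_j\,\mathbf n_j\cdot\bx_j\Big)^2\Big\rangle\le C|c|_2^2 .
\label{decor}
\end{equation}

\emph{Stability.}
Let $P$ subtract the site average, so that $\bv=JP\bs$.
There are constants with $\ell_1\ell_2<1$ such that $(JP)^n$ has norm at most $\ell_1^n$ for $|\cdot|_2$ and $2\ell_1^n$ for $|\cdot|_1$, while on $\mathcal G$ the map $\bF$ is $\ell_2$-Lipschitz on a disk containing $\bm$ and all $\bh_j$.
For $M=0$ take $\ell_1=1$ and $\ell_2=1/[2(T-\delta)]$.
For $M>0$, the bound $J_{ij}\ge c_0/N$ gives $\ell_1=1-c_0/2$. The Jacobian of $\bF$ at $\bh=\bM$, $T_N=T$ has eigenvalues $1$ and $b'(M/T)/T<1$, so $\ell_2=1+c_0/4$ works for small $\delta$.

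From $\bv=JP(\bx+\bF(\bh)-\bF(\bm))$ we get $(1-\ell_1\ell_2)|\bv|_2\le|J\bx|_2$ on $\mathcal G$. Equation~\eqref{decor} and translation invariance then yield $\av{|\bv_j|^2}\le C\eta^2$.
Now expand
\begin{equation}
\bs_j=\bF(\bm)+\bx_j+A\bv_j+\br_j,\qquad A=D\bF(\bm),\qquad|\br_j|\le C|\bv_j|^2 .
\label{taylor}
\end{equation}
Since $[\bv]=0$, this gives $\bm=\bF(\bm)+O(\zeta)$ and $T_N=2u-1+|\bm|^2+O(\zeta)$, where $\zeta=|[\bx]|+|[\bv\cdot\bx]|+[|\bv|^2]$ has mean $O(N^{-1/2}+\eta^2)$.
For $M>0$ the function $x\mapsto b(x/(2u-1+x^2))$ has slope less than one at $x=M$, and for $M=0$ we have $\ell_2<1$.
In both cases $|\bF(\bm)-\bM|+|T_N-T|\le C\zeta$ on $\mathcal G$.
Finally, iteration of $\bv=JP(\bx+A\bv+\br)$ gives
\[
\sum_jc_j\bv_j=\sum_{n\ge0}A^n\sum_j\big((JP)^{n+1}c\big)_j(\bx_j+\br_j).
\]
On $\mathcal G$ the $n$th term has mean modulus at most $C(\ell_1\ell_2)^n(|c|_2+\eta^2|c|_1)$.
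Together with Eq.~\eqref{taylor} and $|c|_1\le N^{1/2}|c|_2$, this proves (i).

\emph{Independence.}
We may assume that $R^2\eta$ is small. Condition on the angles outside $B$, and let $\phi'$ be the direction of the sum of those spins (again $\phi'=0$ if $M=0$). On $\mathcal G$ we have $|\phi-\phi'|\le CR/N$.
Expanding the logarithm of the weight, and using $J_{ij}\le\eta$, we find that the conditional density in $B$ is proportional to $\exp\{\sum_BM\cos(\theta_j-\phi')/T\}$, up to an error in the exponent of at most
$C(\sum_B|\bh_j-\bM|+R|T_N-T|+R^2\eta)$.
By (i) this has mean $O(R^2\eta)$, which bounds the total-variation distance to the product law and provides the coupling of the angles.
The momenta can be written as $p=(NT_N)^{1/2}Pg/|Pg|_2$, with independent standard Gaussians $g_j$. We take $p_j^*=T^{1/2}g_j$. \hfill$\square$

\medskip
The last representation also gives $\av{|\dot\bm|^2}\le C/N$, since $\av{p_jp_k\,|\,\theta}=T_N(N\delta_{jk}-1)/(N-1)$.
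By stationarity and Eq.~\eqref{static},
\begin{equation}
\av{|\bh_j(t)-\bM(t)|}\le C\eta,\qquad \av{|\bM(t)-\bM(0)|}\le C\big(\eta^2+(1+t)N^{-1/2}\big).
\label{drift}
\end{equation}

\medskip
\noindent\emph{Proof of Theorem 1.}
If $M>0$, then $|\bm|\ge M/2$ throughout the window with probability tending to one, because $|\dot\bm|\le\sqrt{2u}$ and the localization bound applies on a grid of times.
On this event, any smooth $\Gamma$ of compact support obeys
$\rd\Gamma(z_i)/\rd t=\mathcal L\Gamma(z_i)+O(|\bh_i-\bM|+|\dot\bm|)$,
where $\mathcal L$ generates $\Phi_t$. The last term has mean $O(\eta)$.

Let $G$ be $p$ or $E$, and let $\chi(\ep)$ be a smooth cutoff supported on a compact set of regular orbits.
Integrating along each orbit, we write $\chi G=\chi G_\star+\mathcal L\Gamma$, where $\Gamma$ and $\chi G_\star$ are smooth with compact support and $\mathcal L(\chi G_\star)=0$.
Hence $\overline{\chi G}=(\chi G_\star)(z_i(0))+O(1/\Delta t+\eta\Delta t)$ in the mean.
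By stationarity, part (ii) of the Lemma and the boundedness of $\av{p_i^4}$, the omitted term has asymptotic mean at most $\int|(1-\chi)G|\,\rd\mu$, which can be made arbitrarily small.
Also $\av{|E_i-E(z_i)|}\le C\eta$.
Thus $\bar p_i-p_\star(z_i(0))$ and $\bar E_i-E_\star(z_i(0))$ tend to zero in probability.
Part (ii) with $R=2$ shows that the histogram of the $z_i(0)$ converges to $\mu$, and $p_\star,E_\star$ are continuous almost everywhere. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 2.}
Write $\tau=\Delta t$, tag the rotator $0$, and measure all angles from the fixed direction $\phi(0)$.
Each rotator is then a pendulum with an additional torque $f_j(t)$, where $|f_j|\le|\bh_j(t)-\bM(0)|$.
Since $a>1/2$, the quantity $N^{-1/2}$ is smaller than $1/\Nt$ by a power of $\Nt$. For small $\kappa$, Eq.~\eqref{drift} therefore gives $\av{|f_j(t)|}\le C/\Nt$ for $t\le\tau$.
Up to an event of arbitrarily small probability, $z_0(0)$ lies in a fixed compact set of regular orbits, on which constants may now depend. Error terms are understood in probability. Notice that $1/\Nt=o(\sigma)$.

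\emph{Reduction to the energy.}
Use coordinates $(w,\ep)$, where $w$ is the angle variable of the pendulum, with $w=0$ at $\theta=0$ (and $p>0$ for trapped orbits).
The departures of the tagged rotator from $\Phi_tz_0(0)$ obey
\[
\delta\dot\ep=p_0f_0,\qquad \delta\dot w=\omega'\delta\ep+O(|f_0|+\delta\ep^2),
\]
so that $\delta\ep=O(\tau/\Nt)$ and $\delta w=O(\tau^2/\Nt)$.
With $\widetilde G=G-G_\star$, the change in the time average of $G$ is the average of
$G_\star'\,\delta\ep+\partial_\ep\widetilde G\,\delta\ep+\partial_w\widetilde G\,\delta w$, up to $O(\tau^4/\Nt^2)$.
Both $\widetilde G$ and $\partial_\ep\widetilde G$ have bounded time primitives along the unperturbed orbit.
An integration by parts shows that the second term is $O(1/\Nt)$.
In the third, $\partial_w\widetilde G=\omega^{-1}\rd\widetilde G/\rd t$. Two integrations by parts leave the boundary term $\widetilde G\,\delta w(\tau)/\omega\tau$ and an error $O(1/\Nt)$.
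Since $\delta w(\tau)/\tau=\omega'\,\overline{\delta\ep}+O(1/\Nt)$ and $E_0-E(z_0)$ has mean modulus $O(1/\Nt)$,
\begin{equation}
(\delta p_0,\delta E_0)=(\Lambda_p,\Lambda_E)\big(\Phi_\tau z_0(0)\big)\;\overline{\delta\ep}+O(1/\Nt),
\label{reduce}
\end{equation}
where
\begin{equation}
\overline{\delta\ep}=\sum_jJ_{0j}\int_0^\tau\Big(1-\frac t\tau\Big)\,\dot\bs_0(t)\cdot\big(\bs_j(t)-\bM(0)\big)\,\rd t .
\label{exact}
\end{equation}

\emph{Reduction to independent pendula.}
Let $B$ consist of site $0$ and its $R=\lfloor\Nt^{\kappa'}\rfloor$ nearest sites, numbered by distance, so that $v_dr_n^d/n\to1$.
By Eqs.~\eqref{static} and~\eqref{drift}, the sites outside $B$ contribute to Eq.~\eqref{exact} at most of order
\[
\tau\big(R^{1/2-a}/\Nt+1/\Nt^2+\tau N^{-1/2}\big).
\]
This is $o(1/\Nt)$ if $\kappa<\kappa'(a-1/2)$ and $\kappa$ is small.

For the sites in $B$, the Lemma and Markov's inequality show that, with probability tending to one, all of them satisfy
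\[
|p_j^*|\le R,\qquad|\ep(z_j^*)-M|\ge R^{-2},\qquad|z_j(0)-z_j^*|\le R^3/\Nt,\qquad\int_0^\tau|f_j|\,\rd t\le R^2\tau/\Nt .
\]
The second condition is needed only for $M>0$, where it follows from $\mu(|\ep-M|<\delta)=O(\delta\ln\delta^{-1})$.
For small $\kappa'$ the energies then stay at distance $R^{-2}/2$ from the separatrix, so the periods are at most $C\ln R$.

The pendulum vector field is $1$-Lipschitz. Its linearized flow over one period has determinant one and fixes the direction of motion, so it equals $1+\mathcal N$ with $\mathcal N^2=0$ and $\|\mathcal N\|\le e^{2\pi/\omega}-1$.
Over $n$ periods it equals $1+n\mathcal N$. Consequently
$\|D\Phi_t\|\le(1+t)e^{4\pi/\omega}\le R^C$ for $t\le\tau$. For $M=0$ one has directly $\|D\Phi_t\|\le1+t$.
The identity
\[
z_j(t)-\Phi_tz_j(0)=\int_0^tD\Phi_{t-t'}(z_j(t'))\,(0,f_j(t'))\,\rd t'
\]
now gives $|z_j(t)-\Phi_tz_j^*|\le R^C/\Nt$, with an exponent that depends neither on $\kappa'$ nor on the compact set.
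Replacing the trajectories in $B$ by $\Phi_tz_j^*$ thus changes Eq.~\eqref{exact} by at most $R^{C}/\Nt^2$, which is $o(1/\Nt)$ for small $\kappa'$. We obtain
\begin{equation}
\overline{\delta\ep}=\frac{\tau}{\Nt}\sum_{n=1}^Rr_n^{-\alpha}Y_n+o(1/\Nt),\qquad
Y_n=\int_0^1(1-y)\,\dot\bs_0(\tau y)\cdot\big(\bs_n(\tau y)-\bM\big)\,\rd y ,
\label{sum}
\end{equation}
with $Y_n$ evaluated on pendulum orbits.
Given $z_0^*$, the $Y_n$ are independent copies of a bounded variable $Y$. It has zero mean, because $\mu$ is invariant and has mean spin $\bM$. In the next two steps, averages are conditional on $z_0^*$.

\emph{Resonances, for $a<1$.}
Expand $\bs=\sum_l\hat\bs_l(\ep)e^{ilw}$ and put $U_{kl}=\hat\bs_k(\ep_0)\cdot\hat\bs_{-l}(\ep)$.
These numbers are real, since $\cos\theta$ is even in $w$ and $\sin\theta$ is odd.
With $W(x)=(1+ix-e^{ix})/x^2$, so that $|W(x)|\le C/(1+|x|)$,
\begin{equation}
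Y=\sum_{k,l\ne0}Y_{kl}+O(1/\tau),\qquad
Y_{kl}=ik\omega_0U_{kl}\,e^{i(kw_0-lw)}\,W\big(\tau(k\omega_0-l\omega)\big).
\end{equation}
We have $|\hat\bs_k(\ep_0)|\le C|k|^{-3}$, and two time derivatives give $|\hat\bs_l(\ep)|\le C(1+|\ep|)/(l\omega)^2$.
By Eq.~\eqref{pend}, $\rho$ is bounded, is $O(\omega^{-3}e^{-c/\omega})$ near the separatrix, and is Gaussian at infinity.
Therefore $\sup_\omega\rho\,|\hat\bs_l|^\beta\le C|l|^{-2\beta}$ for each $1<\beta\le2$. The same holds for $M=0$, where only $l=\pm1$ occur.
Integrating $|W|^\beta$ over $\omega$, we find
\begin{equation}
\av{|Y_{kl}|^\beta}^{1/\beta}\le C|kl|^{-2}\tau^{-1/\beta},\qquad\av{|Y|^\beta}\le C/\tau .
\label{moments}
\end{equation}

Let $k,l$ be coprime positive integers, and set $\omega=k\omega_0/l-x/l\tau$ and $\varphi=kw_0-lw$. The phase $\varphi$ is uniform.
As $\tau\to\infty$ at fixed $x$, only the harmonics $(jk,jl)$ survive, and their sum is
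\begin{equation}
\Psi_{kl}(\varphi,x)=-2k\omega_0\sum_{j\ge1}j\,U_{jk,jl}\;\mathrm{Im}\big[e^{ij\varphi}W(jx)\big],
\end{equation}
with $U$ evaluated at $\omega=k\omega_0/l$.
Let $\nu$ be the image of the measure $\rho(k\omega_0/l)\,\rd x\,\rd\varphi/2\pi l$ under $\Psi_{kl}$, summed over all such pairs and over the families of orbits.
It is symmetric, because $\Psi_{kl}(-\varphi,-x)=-\Psi_{kl}(\varphi,x)$.
We discard the countably many $\ep_0$ for which a resonance falls on the edge $\omega=\sqrt M$.

With $\Xi(y)=e^{iy}-1-iy$, we claim that, locally uniformly in $\lambda$,
\begin{equation}
\tau\av{\Xi(\lambda Y)}\to\int(\cos\lambda y-1)\,\nu(\rd y).
\label{levy}
\end{equation}
If the Fourier sum is truncated to $|k|,|l|\le Q$, there are finitely many resonant frequencies.
Near each of them the truncated sum is bounded by $C/(1+|x|)$, and away from them it is $O(1/\tau)$. Dominated convergence in $x$ then gives the truncated version of Eq.~\eqref{levy}.
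Next, $|\Xi(y)-\Xi(y')|\le C|y-y'|(|y|+|y'|)^{1/2}$.
By H\"older's inequality and Eq.~\eqref{moments} with $\beta=3/2$, the truncation changes the left side by an amount that vanishes as $Q\to\infty$, uniformly in $\tau$.
Fatou's lemma gives the same bound for the right side, and also $\int|y|^\beta\rd\nu\le C$. The same inequality gives equicontinuity in $\lambda$, and the claim follows.

By Eq.~\eqref{sum}, $\overline{\delta\ep}/\sigma=\sum_nb_nY_n+o(1)$, with $b_n=(\tau/v_dr_n^d)^a\sim(\tau/n)^a$.
Choosing $1<\beta<\gamma$ in Eq.~\eqref{moments}, we have
\[
|\av{\Xi(\lambda b_nY)}|\le C\tau^{-1}\min\{(\tau/n)^{a\beta},(\tau/n)^{2a}\}.
\]
These terms are uniformly small, and the bound is integrable in $n/\tau$ because $a\beta<1<2a$.
As $R/\tau\to\infty$, the logarithm of the characteristic function is a Riemann sum converging to
\[
\int_0^\infty\rd x\int\big[\cos(\lambda yx^{-a})-1\big]\nu(\rd y)=-|\lambda\Sigma|^\gamma,
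\]
where
\begin{equation}
\Sigma^\gamma=\Gamma(1-\gamma)\cos\frac{\pi\gamma}{2}\;\sum_{\rm families}\ \sum_{\gcd(k,l)=1}\frac{\rho(k\omega_0/l)}{l}\int_{-\infty}^{\infty}\rd x\int_0^{2\pi}\frac{\rd\varphi}{2\pi}\,|\Psi_{kl}|^\gamma .
\label{Sigma}
\end{equation}
This is finite and locally bounded by the moment bound on $\nu$.
It is positive because the $1{:}1$ resonance on the tagged rotator's own orbit has $U_{jj}=|\hat\bs_j|^2$, and these do not all vanish.

\emph{Resonances, for $a=1$.}
Here $M=0$ and $Y=-p_0\,\mathrm{Im}[e^{i\varphi}W(\tau(p_0-p))]$, which is symmetric.
With the Bessel function $\mathcal J_0$ and $p=p_0+cy$,
\[
1-\av{\cos(c\tau Y/p_0)}=c\int f(p_0+cy)\,\big\{1-\mathcal J_0\big(c\tau|W(c\tau y)|\big)\big\}\,\rd y .
\]
This is always at most $C\min\{c,c^2\tau\}$.
When $c\to0$ and $c\tau\to\infty$, we have $c\tau|W(c\tau y)|\to1/|y|$, and the integrand is dominated by $C\min\{1,y^{-2}\}$. The expression is then asymptotic to $2f(p_0)c$, since $\int_0^\infty(1-\mathcal J_0(x))x^{-2}\rd x=1$.
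In the characteristic function of $\overline{\delta\ep}/\sigma$, site $n$ has $c=|\lambda p_0|/(v_dr_n^d\ln\tau)$.
The sites $n\le\tau/\ln^2\tau$ contribute $-2f(p_0)|\lambda p_0|+o(1)$ to its logarithm, and all others together contribute $O(\ln\ln\tau/\ln\tau)$.
Thus $\Sigma=2|p_0|f(p_0)$.

\emph{The histogram.}
In both cases the conditional limit depends only on the orbit of $z_0^*$, while $\Phi_\tau z_0^*$ has law $\mu$ and the same energy.
Equation~\eqref{reduce} therefore gives the law~\eqref{limit} for one rotator.
For two rotators with disjoint sets $B$, part (ii) of the Lemma, applied to the union, shows that the limits are independent.
Such pairs form a fraction $1-O(R/N)$ of all pairs, so the variance of any bounded continuous statistic averaged over the rotators tends to zero. \hfill$\square$

\medskip
The proof explains the collapse in $\alpha/d$.
A window $\Delta t$ resolves frequencies to within $1/\Delta t$, so the nearest resonant partner lies at $r^d\sim\Delta t$ and transfers an energy of order $\Delta t\,r^{-\alpha}/\Nt\sim\sigma$.
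At that distance the lattice enters only through the number of sites in a ball.
It also follows that, for $a>1/2$ and in these windows, the deviations are not described by a Fokker-Planck diffusion of the kind used at $\alpha=0$~\cite{Bouchet2005}.
A diffusion coefficient proportional to $\eta^2$, the scaling found in the kinetic theory of the lattice~\cite{Rocha2019}, would give a width $\Delta t^{1/2}/\Nt$. The actual width $\sigma$ is asymptotically smaller.

The limits of these results should be stated.
They concern microcanonical equilibrium, and not the quasistationary states.
Theorem 2 does not cover $a\le1/2$ or $a>1$, and we have not optimized $\kappa$.
The window $\Delta t=3\times10^5$ used in Ref.~\cite{Cirto2018} is far longer than $\Nt$, so the values $q_p=1.59$ and $q_E=1.31$ fitted there to $\bar p_i$ and $\bar E_i$ are neither derived nor excluded here.
Equation~\eqref{indices} refers to the deviations $\delta p_i$ and $\delta E_i$.
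The fitted values do approximately satisfy $q_p-1=2(q_E-1)$, a relation that has been considered empirically~\cite{Tsallis2023} and that expresses a common tail exponent.
We also note, as a heuristic remark only, that the pendulum phases should lose coherence when $\sigma\Delta t\sim1$, that is, for $\Delta t\sim\Nt^{1/(2-a)}$.
This exponent diverges at $\alpha=2d$, the threshold of resonance counting in disordered spin systems~\cite{Burin2015} and the value near which the fitted indices reach unity~\cite{Cirto2018}.

To summarize, we have obtained limit laws for the time-averaged momenta and energies of the $\alpha$-XY model from its Hamiltonian dynamics, for a single realization and in any dimension.
At leading order the Boltzmann weight determines the histogram throughout $0\le\alpha/d<1$, including its non-Gaussian shape in the ordered phase.
At the next order, for $1/2<\alpha/d<1$, rare resonances produce L\'evy laws of index $d/\alpha$ in both phases, and at $\alpha=d$ they produce a $q$-Gaussian with $q=2$ in the disordered phase.
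For these deviations, power-law tails and dependence on $\alpha/d$ alone are exact consequences of Newton's law in a BG ensemble.

\end{document}
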